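# Undecidability of Fading One-sided Interference Channels with Two Transmit Antennas and No CSIT

Claude

*Autonomous unpublished manuscript*

*Abstract*— This paper studies the two-user one-sided interference channel with arbitrary fading statistics, where the channel state is known to the receivers only. For single antennas, Zhu and Guo found the capacity region of the layered erasure model in closed form, and that of the Gaussian model to within a constant gap. We show that no such theory exists once the interfering transmitter has a second antenna. In both models, no algorithm can decide whether the sum generalized degrees of freedom (gDoF) reach a given rational number. Moreover, for some fixed number of fading levels, the sum gDoF is not a semialgebraic function of the fading probabilities. Undecidability also holds for the two-receiver broadcast channel with two transmit antennas and for the three-user single-antenna interference channel.

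## I. Introduction

A transmitter in a fast fading network usually knows the statistics of its links but not their current values. One would therefore like to have the capacity, at least approximately, as an explicit function of the fading law when there is no channel state information at the transmitters (CSIT).

For the smallest single-antenna networks such functions are known for every fading law. Following special cases in [1], Zhu and Guo [2] determined the capacity region of the layered erasure one-sided interference channel, a fading version of the deterministic model of [3]. They then approximated the Gaussian capacity region to within a constant number of bits [4]. Tse and Yates [5] did the same for the broadcast channel. Results for larger networks restrict the fading or leave a gap. Two-sided interference is treated by bounds in [6], [7], and under a condition on the logarithmic Jensen's gap in [8]. Multiple antennas are treated under isotropy in [9] and under bounded densities in [10].

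In this paper, we ask whether the theory of [2], [4] for arbitrary fading extends to multiple antennas, and we show that it does not. We keep two users, one-sided interference, single-antenna receivers and memoryless fading, and add one antenna at the interfering transmitter. The leading term of the sum capacity at high signal-to-noise ratio (SNR) then becomes undecidable, and it has no finite formula.

Undecidability is known for network coding [11] and for the representation of matroids by entropies or subspaces [12], [13]. In those problems the number of nodes or variables is unbounded. Here the network is fixed and only the fading law varies. The main step is a converse: for suitable laws, every near-optimal input, linear or not, behaves like a subgroup whose digits encode a solution of a prescribed system of matrix equations.

Several tools are borrowed. The reduction to one letter is the Körner–Marton argument [14], as used for one-sided channels in [15], [2]. The encoding of equations by subspaces and the use of Kharlampovich's group follow Kühne and Yashfe [12]. The dimension calculus for approximate subgroups comes from [16], [17]. Additive combinatorics was applied to degrees of freedom in [18], and Theorem 2 is in the spirit of Matúš's infinite family of information inequalities [19].

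## II. Model, Notation, and Main Results

Fix a number $D$ of fading levels, and let $G$ be an abelian group with $Q$ elements. We view $x\in G^D$ as a string of digits with the most significant first. For $0\le a\le D$, let
$$x^{(a)}=(0,\dots,0,x_1,\dots,x_a)$$
be its downward shift. Transmitter 1 sends $W$, and transmitter 2 sends $X$ and $\tilde X$ on its two antennas. In the *layered erasure model*, $G=\mathbb F_2^\lambda$ and $Q=2^\lambda$, so that each signal has $\lambda D$ binary layers. Receivers 1 and 2 observe
$$Y=W+X^{(N_0)}+\tilde X^{(\tilde N_0)},\qquad Z=X^{(N_2)}+\tilde X^{(\tilde N_2)}. \tag{1}$$
Without $\tilde X$, this is the channel of [2] with an unfaded direct link for user 1. In the *Gaussian model*, $Q\ge2$ is an integer, each antenna sends a real signal of average power at most 1, and
$$Y=Q^DW+Q^{N_0}X+Q^{\tilde N_0}\tilde X+\Xi_1,\qquad Z=Q^{N_2}X+Q^{\tilde N_2}\tilde X+\Xi_2, \tag{2}$$
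with standard Gaussian noises $\Xi_1,\Xi_2$. In both models, $V$ denotes $Y$ with the term in $W$ removed.

The pairs $(N_0,\tilde N_0)$ and $(N_2,\tilde N_2)$ are independent and have laws $\mu_0$ and $\mu_2$ on $\{0,\dots,D\}^2$. They are i.i.d. over time and known only to the receivers. We call $\mu=(\mu_0,\mu_2)$ the fading law. Information quantities involving channel outputs are conditioned on the fading states, and logarithms are to base 2. Define
$$d(\mu)=\limsup_{Q\to\infty}\frac{C_{\rm sum}}{\log Q}.$$
The direct link of user 1 has SNR $Q^{2D}$, so $d(\mu)/D$ is the usual sum gDoF.

*Theorem 1:* For each of the channels (1) and (2), no algorithm decides whether $d(\mu)\ge d^*$, given $D$, a rational fading law $\mu$ and a rational number $d^*$.

A function is *semialgebraic* if its graph is a finite Boolean combination of polynomial inequalities. This covers every expression built from arithmetic and from maxima and minima over finitely many real variables. In particular it covers the single-antenna formula of [2] and the value of any linear program with coefficients polynomial in $\mu$.

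*Theorem 2:* There is a $D$ such that, for each of the channels (1) and (2), $d(\mu)$ is not a semialgebraic function of $\mu$.

*Theorem 3:* In both models, the threshold problem of Theorem 1 is also undecidable for

(a) the sum gDoF of the three-user single-antenna interference channel without CSIT;

(b) the weighted sum gDoF of the broadcast channel without CSIT that has two transmit antennas and two single-antenna receivers.

These theorems concern the exact gDoF under discrete fading laws in which the two antennas fade dependently. They do not exclude numerical approximation of $d(\mu)$, and they make no claim about smooth laws such as Rayleigh fading.

Section III treats the layered erasure model, with a converse that is valid over every finite abelian group. Section IV transfers the results to the Gaussian model and proves Theorem 3.

## III. The Layered Erasure Model

### A. Entropy Profiles

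The *profile* of a joint distribution of $(X,\tilde X)$ on $G^D\times G^D$ is the array
$$f(a,b)=\frac{H(X^{(a)}+\tilde X^{(b)})}{\log Q},\qquad 0\le a,b\le D.$$
Let $\Phi(G)$ be the maximum of $\langle\mu_2-\mu_0,f\rangle$ over all profiles.

*Lemma 1:* The sum capacity of channel (1) is $(D+\Phi(G))\log Q$.

*Proof:* With $W$ uniform and interference treated as noise, the rates $R_1=D\log Q-H(V)$ and $R_2=H(Z)$ are achievable. Conversely, Fano's inequality gives
$$n(R_1+R_2-\delta_n)\le nD\log Q+H((Z)_1^n)-H((V)_1^n)$$
with $\delta_n\to0$. Let $U_t$ consist of $(Z)_1^{t-1}$, $(V)_{t+1}^n$ and the states at all times other than $t$. By telescoping,
$$H((Z)_1^n)-H((V)_1^n)=\sum_{t=1}^n\big[H(Z_t|U_t)-H(V_t|U_t)\big]. \tag{3}$$
The state at time $t$ is independent of $(U_t,X_t,\tilde X_t)$, so each summand is at most $\Phi(G)\log Q$. ∎

Let $\mathcal F$ be the compact set of limit points of profiles as $Q\to\infty$. Then
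$$d(\mu)=D+\max_{f\in\mathcal F}\langle\mu_2-\mu_0,f\rangle. \tag{4}$$

### B. Encoding Matrix Equations

A *presentation* consists of symbols $g_0,\dots,g_r$ and a set $\mathcal R$ of triples $(i,j,k)$, each read as $g_jg_i=g_k$. The symbol $g_0$ stands for the identity, and $\mathcal R$ always contains $(i,0,i)$ and $(0,i,i)$ for every $i$.

To a presentation we attach the labels in the following table, where $\alpha,\beta\in\{1,2,3\}$, $\alpha<\beta$, $0\le i\le r$ and $(i,j,k)\in\mathcal R$. The middle column gives the intended meaning of each label, as a subspace of $(\mathbb K^\ell)^3$, when $g_i$ is represented by an $\ell\times\ell$ matrix $\sigma_i$ over a field $\mathbb K$.

| Label | Intended subspace | Pivots |
|---|---|---|
| $A_\alpha$ | vectors supported on coordinate $\alpha$ | $\alpha$ |
| $A_{\alpha\beta}$ | $A_\alpha+A_\beta$ | $\alpha,\beta$ |
| $P_i^{\alpha\beta}$ | $v$ in coordinate $\alpha$, $-\sigma_iv$ in coordinate $\beta$, zero in the third | $\alpha$ |
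| $T_{ijk}$ | $P_i^{12}+P_j^{23}$ | $1,2$ |

In each intended subspace the pivot coordinates are free, and every other coordinate is determined by the earlier ones. We single out two lists of pairs of labels.

- The *inclusions* are $A_\alpha,A_\beta,P_i^{\alpha\beta}$ in $A_{\alpha\beta}$, and $P_i^{12},P_j^{23},P_k^{13}$ in $T_{ijk}$.
- The *disjoint pairs* are $(A_1,A_2)$, $(P_i^{\alpha\beta},A_\beta)$, $(P_0^{12},A_1)$, $(P_0^{23},A_2)$ and $(T_{ijk},A_3)$.

Number the labels $e=1,\dots,m$. Put $a_e=3\cdot2^e$, $M=a_m$ and $D=2M$. *Block $e$* consists of the digits $a_e-2,a_e-1,a_e$, which play the role of coordinates $1,2,3$. A digit is a *pivot* if it is a pivot coordinate of the block containing it. Let $h(a)$ be the number of pivots among the first $a$ digits.

Every profile satisfies
$$s(a,b):=f(a,0)+f(0,b)-f(a,b)\ge \frac{I(X^{(a)};\tilde X^{(b)})}{\log Q}\ge0. \tag{5}$$
For $j\le a,b\le M$, it also satisfies
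$$\tau(a,b,j):=[f(a,b)-f(a-j,b-j)]-[f(0,b)-f(0,b-j)]+s(D,M)\ge0. \tag{6}$$
Indeed, the first bracket times $\log Q$ is the entropy of $X^{(a)}+\tilde X^{(b)}$ given its own shift $X^{(a-j)}+\tilde X^{(b-j)}$. This is at least
$$H(\tilde X^{(b)}\mid X,\tilde X^{(b-j)})\ge H(\tilde X^{(b)}\mid\tilde X^{(b-j)})-I(X;\tilde X^{(M)}),$$
and (5) bounds the last term.

Write $s[e,e']=s(a_e,a_{e'})$. The *slack* $\Psi(f)$ is the sum of the following nonnegative terms:

1. for $1\le a\le D$ and each of the two increments $\delta=f(a,0)-f(a-1,0)$ and $\delta=f(0,a)-f(0,a-1)$, the term $1-\delta$ if $a$ is a pivot, and $\delta$ otherwise;
2. $s(D,M)$ and $\tau(M,M,M)$;
3. $s(a_e-3,a_{e'}-3)$ for all $e\ne e'$;
4. $\tau(a_e,a_{e'},3)$ for each inclusion of $e$ in $e'$;
5. $s[e,e']$ for each disjoint pair.

Thus $\Psi$ is an affine function with integer coefficients, and $\Psi\ge0$ on $\mathcal F$.

### C. Proof of Achievability

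*Lemma 2:* Let $\sigma_0=I,\sigma_1,\dots,\sigma_r$ be $\ell\times\ell$ integer matrices with $\operatorname{rank}(\sigma_k-\sigma_j\sigma_i)\le\epsilon\ell$ for all $(i,j,k)\in\mathcal R$, where ranks are taken over $\mathbb F_2$. Then there is an $f\in\mathcal F$, obtained from independent $X$ and $\tilde X$, with $\Psi(f)\le\epsilon|\mathcal R|$, $f(D,M)=2h(M)$, and
$$s[P_i^{12},A_1]=1-\frac{\operatorname{rank}\sigma_i}{\ell},\qquad s[P_0^{12},P_i^{12}]=1-\frac{\operatorname{rank}(\sigma_i-I)}{\ell}\quad(i\neq0). \tag{7}$$

*Proof:* Let $\mathbb K$ be the field with $2^{\lfloor\lambda/\ell\rfloor}$ elements. The group $\mathbb K^\ell$ embeds in $G$, and $\log|\mathbb K^\ell|/\log Q\to1$. It therefore suffices to compute a profile over $\mathbb K^\ell$.

Let $E_e$ be the intended subspace of label $e$. Let block $e$ of $X$ be uniform on $E_e$, independently for different $e$, and let all other digits be zero. Let $\tilde X$ be an independent copy of $X$.

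The terms in item 1 vanish by the choice of pivots. The signals $X$ and $\tilde X^{(M)}$ occupy disjoint digits, so $s(D,M)=0$ and $f(D,M)=2h(M)$. Since $X+\tilde X$ is distributed as $X$, we have $\tau(M,M,M)=0$.

Let $e\ne e'$. In $X^{(a_e-3)}+\tilde X^{(a_{e'}-3)}$, a block $c<e$ of $X$ meets a block $c'<e'$ of $\tilde X$ only if $2^e-2^c=2^{e'}-2^{c'}$. This is impossible, because $2^{e-1}\le2^e-2^c<2^e$. Hence the terms in item 3 vanish.

The last three digits of $X^{(a_e)}+\tilde X^{(a_{e'})}$ are uniform on $E_e+E_{e'}$ and independent of the earlier digits. It follows that
$$s[e,e']=\frac{\dim(E_e\cap E_{e'})}{\ell},\qquad \tau(a_e,a_{e'},3)=\frac{\dim(E_e+E_{e'})-\dim E_{e'}}{\ell}.$$
The first identity gives (7) and shows that the terms in item 5 vanish. All inclusions hold exactly, except that of $P_k^{13}$ in $T_{ijk}$. Since $(v,0,-\sigma_j\sigma_iv)\in T_{ijk}$ for every $v$, that inclusion contributes at most $\epsilon$. ∎

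### D. Proof of Converse

We show that zero slack forces a solution of the equations in a generalized sense. Only the abelian group structure of the digits is used.

*1) Dimension:* Let $G_\nu$, $\nu\ge1$, be finite abelian groups with $|G_\nu|\to\infty$, and let $\mathbb G=\prod_\nu G_\nu$. Limits in $\nu$ are taken along a fixed nonprincipal ultrafilter, so every bounded sequence has one. A *box* in $\mathbb G^k$ is a product $B=\prod_\nu B_\nu$ of nonempty sets $B_\nu\subset G_\nu^k$. Its dimension is $\lim\log|B_\nu|/\log|G_\nu|$.

A subgroup $\Gamma\subset\mathbb G^k$ is *admissible* if it is the union of an increasing sequence of boxes. We let $\dim\Gamma$ be the supremum of the dimensions of the boxes in $\Gamma$, and call $\Gamma$ *null* if $\dim\Gamma=0$.

Every box $B\subset\Gamma$ lies in a single box of the sequence. To see this, pick for each $\nu$ the element of $B_\nu$ that enters the sequence last, and take a box of the sequence containing the resulting point. In particular, products of admissible groups are admissible and their dimensions add.

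*Lemma 3:* If $\Gamma$ is admissible and $\varphi$ is a homomorphism given by an integer matrix, then $\varphi(\Gamma)$ and $\Gamma\cap\ker\varphi$ are admissible, and
$$\dim\Gamma=\dim\varphi(\Gamma)+\dim(\Gamma\cap\ker\varphi). \tag{8}$$

*Proof:* We may assume that the boxes exhausting $\Gamma$ contain $0$. Their images and their intersections with $\ker\varphi$ are boxes, which gives admissibility. For boxes $B\subset\Gamma$ and $B'\subset\Gamma\cap\ker\varphi$,
$$|B_\nu|\le|\varphi(B_\nu)|\,|(B_\nu-B_\nu)\cap\ker\varphi|,\qquad |\varphi(B_\nu)|\,|B'_\nu|\le|B_\nu+B'_\nu|.$$
Taking limits and suprema gives the two inequalities in (8). ∎

Applied to the difference map on $\Gamma\times\Gamma'$, Lemma 3 shows that sums and intersections are admissible, and that
$$\dim(\Gamma+\Gamma')+\dim(\Gamma\cap\Gamma')=\dim\Gamma+\dim\Gamma'. \tag{9}$$
All groups below are built by these operations.

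*2) Near-Optimal Inputs Are Nearly Linear:* We use the Balog–Szemerédi–Gowers theorem together with the Plünnecke–Ruzsa inequality [20, Theorem 2.29 and Section 6.5], in the following form. Here $jS$ denotes the $j$-fold sumset of $S$.

> There is an absolute constant $c$ with the following property. Let $\mathcal X,\tilde{\mathcal X}$ be finite subsets of an abelian group, let $\Omega\subset\mathcal X\times\tilde{\mathcal X}$, and let $K\ge2$. Suppose that $|\Omega|\ge\Delta^2/K$, and that $\mathcal X$, $\tilde{\mathcal X}$ and $\{x+\tilde x:(x,\tilde x)\in\Omega\}$ each have at most $K\Delta$ elements. Then some $\mathcal X_0\subset\mathcal X$ satisfies $|\mathcal X_0|\ge K^{-c}\Delta$ and $|j\mathcal X_0-j\mathcal X_0|\le K^{cj}\Delta$ for all $j\ge1$.

*Lemma 4:* Let $f$ be a limit of profiles over groups $G_\nu$, with $\Psi(f)=0$. After replacing each $G_\nu$ by a suitable power, there is an admissible $\Gamma\subset\mathbb G^M$ with
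$$\dim(\Gamma^{(a)}+\Gamma^{(b)})=f(a,b),\qquad0\le a,b\le M.$$

*Proof:* Let $x,\tilde x$ be the first $M$ digits of the two inputs. By items 1 and 2 of the slack and by (5), the normalized entropies of $x$, $\tilde x$ and $x+\tilde x$ tend to $h(M)$, and that of $(x,\tilde x)$ tends to $2h(M)$.

For each $\nu$, take a long block length $n\ge\nu$ and a joint type close to the law of $(x,\tilde x)$. Let $\Omega$ be its type class, and replace $G_\nu$ by $G_\nu^n$. We suppress $\nu$ and write $\doteq$ for equality up to a factor $|G|^{o(1)}$. Put $\Delta=|G|^{h(M)}$. Then $|\Omega|\doteq\Delta^2$. Each map $\varphi(x,\tilde x)=x^{(a)}+\tilde x^{(b)}$ sends $\Omega$ onto a type class, so $|\varphi(\Omega)|\doteq|G|^{f(a,b)}$. By permutation symmetry, all its fibers in $\Omega$ have the same size.

Let $\mathcal X,\tilde{\mathcal X}$ be the projections of $\Omega$, and let $\mathcal Y$ be its set of sums. All three have size $\doteq\Delta$. The quoted theorem gives $\mathcal X_0\subset\mathcal X$ with $|\mathcal X_0|\doteq\Delta$, such that $S=\mathcal X_0-\mathcal X_0$ satisfies $|jS|\doteq\Delta$ for each fixed $j$.

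We claim that one translate of $S\times S$ contains a set $\Omega_1\subset\Omega$ with $|\Omega_1|\doteq\Delta^2$. Let $\Omega_0$ consist of the pairs in $\Omega$ with $x\in\mathcal X_0$. Since fibers have equal size, $|\Omega_0|\doteq\Delta^2$. Call $\tilde x$ *popular* if it occurs in at least $|\Omega_0|/(2|\tilde{\mathcal X}|)\doteq\Delta$ pairs of $\Omega_0$. At least half of the pairs in $\Omega_0$ have a popular second entry.

For popular $\tilde x$, the set $\tilde x+\mathcal X_0$ contains $\doteq\Delta$ elements of $\mathcal Y$. A maximal family of popular elements with disjoint sets $\tilde x+\mathcal X_0$ therefore has only $|G|^{o(1)}$ members. By maximality, the translates of $S$ by these members cover all popular elements. Since $\mathcal X_0$ lies in a translate of $S$, the claim follows by pigeonhole.

Now let $\Gamma=\bigcup_j\prod_\nu jS_\nu$. This is an admissible subgroup of dimension $h(M)$. Fix $\varphi$ as above. Since fibers have equal size, $|\varphi(\Omega_1)|\doteq|\varphi(\Omega)|$, and hence
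$$\dim\varphi(\Gamma\times\Gamma)\ge f(a,b).$$
Some fiber of $\varphi$ in $\Omega_1$ has at least $|\Omega_1|/|\varphi(\Omega)|$ elements, and their differences lie in $(2S\times2S)\cap\ker\varphi$. Hence
$$\dim\big((\Gamma\times\Gamma)\cap\ker\varphi\big)\ge2h(M)-f(a,b).$$
By (8) the two dimensions add up to $2h(M)$, so both bounds are equalities. ∎

*3) Quasi-maps:* Let $A,A'$ be admissible of dimension 1. A *quasi-map* from $A$ to $A'$ is an admissible $\rho\subset A\times A'$ of dimension 1 such that $\rho\cap(0\times A')$ is null. Its domain, which is its projection to $A$, has dimension 1. Let $\operatorname{im}\rho$ be its projection to $A'$, and let $\ker\rho=\{v:(v,0)\in\rho\}$. Define
$$\operatorname{rk}\rho=\dim\operatorname{im}\rho=1-\dim\ker\rho.$$

Write $\rho\approx\rho'$ if $\dim(\rho\cap\rho')=1$. By (9), this is an equivalence relation, and two quasi-maps contained in a common group of dimension 1 are equivalent. Equivalent quasi-maps have the same rank. Indeed, passing to $\rho\cap\rho'$ increases neither the image nor the kernel, while the two dimensions still add up to 1.

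Let $\pi$ be a quasi-map from $A'$ to $A''$, and let $\pi\rho$ be the composition of relations. The group
$$\Pi=\{(v,v',v''):(v,v')\in\rho,\ (v',v'')\in\pi\}$$
is isomorphic to the kernel of a map from $\rho\times\pi$ to $A'$, so $\dim\Pi\ge1$. The projection of $\Pi$ to $A$ has null kernel, so $\Pi$ and this projection both have dimension 1. Thus $\pi\rho$ is a quasi-map.

Composition is associative. It respects $\approx$, because $(\pi\cap\pi')(\rho\cap\rho')$ lies in both $\pi\rho$ and $\pi'\rho'$. If $\operatorname{rk}\rho=1$, the reversed relation $\rho^{-1}$ is a quasi-map. It is an inverse of $\rho$ up to $\approx$, because $\rho^{-1}\rho$ and $\rho\rho^{-1}$ contain diagonals of dimension 1.

The part of $\pi$ lying over $\operatorname{im}\rho$ has dimension $\operatorname{rk}\rho$. Projecting it to $A''$ gives
$$\operatorname{rk}(\pi\rho)=\operatorname{rk}\rho-\dim(\operatorname{im}\rho\cap\ker\pi).$$
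Since $\operatorname{im}(\rho\chi)\subset\operatorname{im}\rho$ for any quasi-map $\chi$ into $A$, we obtain the familiar rank inequalities
$$\operatorname{rk}(\pi\rho)\le\operatorname{rk}\rho,\qquad \operatorname{rk}(\pi\rho)+\operatorname{rk}(\rho\chi)\le\operatorname{rk}\rho+\operatorname{rk}(\pi\rho\chi). \tag{10}$$
For a quasi-map $\gamma$ from a group to itself, let $\operatorname{Fix}\gamma=\{v:(v,v)\in\gamma\}$.

*Lemma 5:* If $f\in\mathcal F$ and $\Psi(f)=0$, then there are quasi-maps $\gamma_0,\dots,\gamma_r$ from one group to itself such that $\gamma_0\approx\mathrm{id}$, $\gamma_j\gamma_i\approx\gamma_k$ for all $(i,j,k)\in\mathcal R$, and
$$\operatorname{rk}\gamma_i=1-s[P_i^{12},A_1],\qquad\dim\operatorname{Fix}\gamma_i\le s[P_0^{12},P_i^{12}]\quad(i\ne0). \tag{11}$$

*Proof:* Take $\Gamma$ from Lemma 4. Item 1 of the slack gives $\dim\Gamma^{(a)}=f(a,0)=f(0,a)=h(a)$. By (9), $\dim(\Gamma^{(a)}\cap\Gamma^{(b)})=s(a,b)$.

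Let $E_e$ be the kernel in $\Gamma^{(a_e)}$ of the downward shift by three digits. The image of this shift is $\Gamma^{(a_e-3)}$, so $\dim E_e$ is the number of pivots of label $e$. For $e\ne e'$, the shift maps $\Gamma^{(a_e)}\cap\Gamma^{(a_{e'})}$ into a group that is null by item 3, and its kernel there is $E_e\cap E_{e'}$. Therefore
$$\dim(E_e\cap E_{e'})=s[e,e']. \tag{12}$$

By item 5, disjoint pairs have null intersection. For an inclusion of $e$ in $e'$, items 1–4 give $f(a_e,a_{e'})=h(a_e-3)+h(a_{e'})$, that is, $s[e,e']=1=\dim E_e$. By (9), adding $E_e$ to a group containing $E_{e'}$ does not change its dimension. From now on we denote $E_e$ by its label.

Define
$$\rho_i^{\alpha\beta}=\{(v,v')\in A_\alpha\times A_\beta:\ v-v'\in P_i^{\alpha\beta}\}.$$
The inclusions in $A_{\alpha\beta}$ give $\dim(A_\alpha+A_\beta+P_i^{\alpha\beta})\le2$. Applying (8) to the map $(v,v',p)\mapsto v-v'-p$ on $A_\alpha\times A_\beta\times P_i^{\alpha\beta}$ gives $\dim\rho_i^{\alpha\beta}\ge1$. Since $P_i^{\alpha\beta}\cap A_\beta$ is null, $\rho_i^{\alpha\beta}$ is a quasi-map. Its kernel is $A_\alpha\cap P_i^{\alpha\beta}$, so $\rho_0^{12}$ and $\rho_0^{23}$ are invertible.

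Let $(i,j,k)\in\mathcal R$, and put $T=T_{ijk}+P_i^{12}+P_j^{23}+P_k^{13}$. Then $\dim T=2$ and $\dim(T+A_3)\ge\dim(T_{ijk}+A_3)=3$, so $T\cap A_3$ is null. Hence the group
$$\{(v,v'')\in A_1\times A_3:\ v-v''\in T\}$$
has dimension at most 1. It contains both $\rho_j^{23}\rho_i^{12}$ and $\rho_k^{13}$, and so
$$\rho_j^{23}\rho_i^{12}\approx\rho_k^{13}. \tag{13}$$

The triples $(k,0,k)$ and $(0,j,j)$ now give
$$\rho_k^{13}\approx\rho_0^{23}\rho_k^{12},\qquad \rho_j^{23}\approx\rho_0^{23}\rho_j^{12}(\rho_0^{12})^{-1}.$$
Substituting these in (13) and cancelling $\rho_0^{23}$ shows that the quasi-maps $\gamma_i=(\rho_0^{12})^{-1}\rho_i^{12}$ satisfy $\gamma_j\gamma_i\approx\gamma_k$.

The rank formula in (11) follows from (12). Finally, $\operatorname{Fix}\gamma_i$ is a projection of $\rho_0^{12}\cap\rho_i^{12}$. The map $(v,v')\mapsto v-v'$ sends this group into $P_0^{12}\cap P_i^{12}$, and its kernel is null because $A_1\cap A_2$ is null. This proves the second part of (11). ∎

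### E. Proof of Theorem 1

Kharlampovich [21] constructed a finitely presented solvable group $\mathfrak G$ for which no algorithm decides whether a given word $w$ equals 1. Given $w$, adjoin a free generator $z$ and put $u=wzw^{-1}z^{-1}$. Introduce a symbol for the identity, for each generator and its inverse, and for each prefix of each relator and of $u$. This yields a presentation, in the sense of Section III-B, of the free product $\mathfrak G*\langle z\rangle$, with $g_1=u$. Let
$$\Psi'(f)=\Psi(f)+s[P_0^{12},P_1^{12}].$$
We claim that $\min_{\mathcal F}\Psi'=0$ if and only if $w\ne1$.

Suppose that $w=1$. Then $g_1=g_0$ follows from the relations. If $\Psi'(f)=0$, Lemma 5 gives $\gamma_1\approx\mathrm{id}$, so $\operatorname{Fix}\gamma_1$ has dimension 1. But (11) says that it is null. By compactness, $\min_{\mathcal F}\Psi'>0$.

Suppose that $w\ne1$. Consider the wreath product $\mathbb Z\wr\mathfrak G$, the semidirect product of $\mathfrak G$ with the finitely supported integer functions on $\mathfrak G$. Map $z$ to the indicator function of the identity. Then $u$ maps to the difference of two distinct indicators, which has infinite order.

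The wreath product is solvable and hence amenable. So for every $\kappa\ge1$ and $\epsilon>0$ it has a finite subset $F$ such that all but $\epsilon|F|$ of the elements $y\in F$ satisfy $g_iy\in F$ for all $i$ and $u^jy\in F$ for all $j\le\kappa$. Let $\sigma_i$ be the matrix of a permutation of $F$ that agrees with $y\mapsto g_iy$ whenever $g_iy\in F$. Over any field,
$$\operatorname{rank}(\sigma_k-\sigma_j\sigma_i)\le\epsilon|F|\qquad\text{for }(i,j,k)\in\mathcal R.$$
The nullity of $\sigma_1-I$ is the number of cycles of $\sigma_1$, which is at most $(\epsilon+1/\kappa)|F|$. Lemma 2 now makes $\Psi'$ arbitrarily small, which proves the claim.

Since $f(0,0)=0$, we can write
$$\Psi'(f)=c_0-\sum_{(a,b)\ne(0,0)}c(a,b)f(a,b)$$
with integers that are computable from $w$. Put $\omega=\sum|c(a,b)|$. Away from $(0,0)$, let $\mu_2=c^+/\omega$ and $\mu_0=c^-/\omega$, where $c^\pm$ are the positive and negative parts of $c$. Place the remaining masses at $(0,0)$. By (4),
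$$d(\mu)=D+\frac{c_0-\min_{\mathcal F}\Psi'}{\omega}. \tag{14}$$
Thus $d(\mu)\ge D+c_0/\omega$ if and only if $w\ne1$. ∎

### F. Proof of Theorem 2

Take symbols $\mathsf a,\mathsf b,\mathsf c,\mathsf e$ subject to
$$\mathsf{ab}=\mathsf{ba},\qquad\mathsf{ae}=\mathsf{ea},\qquad\mathsf{cb}=\mathsf a,$$
with additional symbols for the products $\mathsf{ab}$, $\mathsf{ae}$ and $\mathsf{eb}$. This presentation fixes $D$. By (11), there are affine functions $\xi,\eta,\zeta$ of $f$ such that, whenever $f\in\mathcal F$ and $\Psi(f)=0$, the quasi-maps of Lemma 5 satisfy
$$\xi=\operatorname{rk}\mathsf e,\qquad\eta=\operatorname{rk}\mathsf e-\operatorname{rk}(\mathsf{ae}),\qquad\zeta=\operatorname{rk}(\mathsf{eb}).$$

Apply (10) to $(\pi,\rho,\chi)=(\mathsf a,\mathsf a^j\mathsf e,\mathsf a)$. It shows that $\operatorname{rk}(\mathsf a^j\mathsf e)$ is convex in $j$, and hence at least $\xi-j\eta$. Next apply (10) to $(\mathsf e,\mathsf a^j,\mathsf b)$. We have $\operatorname{rk}(\mathsf e\mathsf a^j\mathsf b)\le\zeta$ and $\operatorname{rk}(\mathsf a^j\mathsf b)\ge\operatorname{rk}(\mathsf{cba}^j)=\operatorname{rk}\mathsf a^{j+1}$. Therefore
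$$\operatorname{rk}\mathsf a^j-\operatorname{rk}\mathsf a^{j+1}\ge\xi-j\eta-\zeta.$$
Summing over $0\le j<k$ gives
$$k\xi-\binom k2\eta-k\zeta\le1\qquad\text{for every }k\ge1. \tag{15}$$

For $n\ge1$, take basis vectors $v_{i,j}$ with $i,j\ge0$ and $i+j<n$, and read $v_{i,j}$ as zero for all other indices. Define
$$\mathsf av_{i,j}=v_{i+1,j},\qquad\mathsf bv_{i,j}=v_{i,j+1},\qquad\mathsf cv_{i,j}=v_{i+1,j-1},$$
and let $\mathsf e$ be the coordinate projection onto the vectors with $j=0$. These matrices satisfy the relations, and $\mathsf{eb}=0$. Over any field, $\mathsf e$ has rank $n$ and $\mathsf{ae}$ has rank $n-1$. By Lemma 2, some $f\in\mathcal F$ has $\Psi=\zeta=0$ and
$$(\xi,\eta)=p_n:=\Big(\frac2{n+1},\frac2{n(n+1)}\Big).$$
Both $p_n$ and $p_{n+1}$ satisfy (15) with equality for $k=n+1$.

Suppose that $d(\mu)$ were semialgebraic. Every direction with vanishing $(0,0)$ entry is, apart from that entry, a positive multiple of some $\mu_2-\mu_0$. So (4) determines the support function of $\operatorname{conv}\mathcal F$. By the Tarski–Seidenberg theorem, $\operatorname{conv}\mathcal F$ would be semialgebraic, and so would the planar set
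$$\mathcal P=\{(\xi(f),\eta(f)):f\in\operatorname{conv}\mathcal F,\ \Psi(f)=\zeta(f)=0\}.$$
Since $\Psi\ge0$, a point of $\operatorname{conv}\mathcal F$ with $\Psi=0$ is an average of points of $\mathcal F$ with $\Psi=0$. Hence (15) holds on $\mathcal P$. The boundary of the convex set $\mathcal P$ thus contains all the segments $[p_n,p_{n+1}]$, which lie on infinitely many distinct lines. This is impossible, because the boundary of a planar semialgebraic set lies in the zero set of a nonzero polynomial. ∎

## IV. The Gaussian Model and Other Networks

We now take $G=\mathbb Z_Q$ in the definitions of $\Phi$ and $\mathcal F$. Lemmas 3–5 are unchanged. To obtain Theorems 1 and 2 for channel (2), it remains to prove (4) and Lemma 2 in this setting. Below, $O(1)$ denotes a quantity bounded independently of $Q$ and of the input distribution.

*Lemma 6:* Let $X,\tilde X$ be real random variables, and let $(U,X,\tilde X)$ be independent of a standard Gaussian $\Xi$. Let $J=(\lfloor X\rfloor,\lfloor\tilde X\rfloor)$. Let $x,\tilde x\in\mathbb Z_Q^D$ be the first $D$ base-$Q$ digits of the fractional parts of $X,\tilde X$. Then
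$$\big|I(X,\tilde X;Q^aX+Q^b\tilde X+\Xi\mid U)-H(x^{(a)}+\tilde x^{(b)}\mid U)\big|\le H(J)+O(1).$$

*Proof:* Conditioning on $J$ lowers each of the two quantities by an amount between 0 and $H(J)$. Given $J$, the output is a known constant plus $\Sigma+\Theta+\Xi$. Here $\Sigma$ is the ordinary sum of the integers with digits $x^{(a)}$ and $\tilde x^{(b)}$, and $0\le\Theta<2$.

Given $\Sigma$, the output carries $O(1)$ bits about the input. Conversely, $\Sigma$ differs from the rounded value of $\Sigma+\Theta+\Xi$ by an integer with bounded second moment, and hence bounded entropy. So the mutual information given $(U,J)$ is $H(\Sigma|U,J)+O(1)$. Finally, $\Sigma$ and the digitwise sum modulo $Q$ determine each other once the at most $D$ carry bits are given. ∎

### A. Converse

Write $\boldsymbol X=(X,\tilde X)$. We have
$$I((W)_1^n;(Y)_1^n)=I((W,\boldsymbol X)_1^n;(Y)_1^n)-I((\boldsymbol X)_1^n;(V)_1^n),$$
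and the first term on the right is at most $n(D\log Q+O(1))$ by the power constraints. Fano's inequality and the expansion (3), applied to differential entropies, give
$$n(R_1+R_2-\delta_n)\le n(D\log Q+O(1))+\sum_{t=1}^n\big[I(\boldsymbol X_t;Z_t|U_t)-I(\boldsymbol X_t;V_t|U_t)\big].$$
The power constraints and concavity of the logarithm bound the time average of $H(J_t)$ by a constant. By Lemma 6,
$$C_{\rm sum}\le(D+\Phi(\mathbb Z_Q))\log Q+O(1).$$

### B. Achievability

Let $W$ be standard Gaussian. Let $X,\tilde X\in[0,1)$ be the numbers whose $D$ digits have a law attaining $\Phi(\mathbb Z_Q)$. Treating interference as noise achieves $R_2=I(\boldsymbol X;Z)$ and
$$R_1=I(W;Y)\ge D\log Q-I(\boldsymbol X;V).$$
By Lemma 6 this meets the converse to within $O(1)$, which proves (4).

Lemma 2 holds with ranks taken over the rationals. To see this, use $\mathbb K=\mathbb F_p$, where $p$ is the largest prime not exceeding $Q^{1/\ell}$. Then $\log|\mathbb K^\ell|/\log Q\to1$, and for large $Q$ the ranks over $\mathbb K$ equal the rational ranks. Identify a vector in $\mathbb K^\ell$ with the integer having those base-$p$ digits. A sum in $\mathbb K^\ell$ and the corresponding sum in $\mathbb Z_Q$ determine each other given $\ell+1$ carry bits. So the limiting profile is the one computed in Section III-C.

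The rank estimates in Sections III-E and III-F hold over every field. This completes the proofs of Theorems 1 and 2.

### C. Proof of Theorem 3

We use the fading law in (14). The arguments apply to both models, with Lemma 6 supplying the Gaussian case.

*(a)* Let $X$ and $\tilde X$ be sent by separate transmitters 2 and 3. Receivers 1 and 2 observe $Y$ and $Z$. Receiver 3 observes $Z$ with the term in $X$ removed. For independent inputs over any number of channel uses, the mutual informations of users 2 and 3 add up to
$$I(X;Z)+I(\tilde X;Z|X)=I(\boldsymbol X;Z).$$
The two-user converse therefore applies, and the threshold is missed when $w=1$. The inputs of Lemma 2 are independent, so treating interference as noise reaches the threshold when $w\ne1$.

*(b)* Let $\theta=\omega D$. One receiver observes $Z$, with law $\mu_2$. The other observes $V$, whose state is drawn from $\mu_0$ with probability $1/\theta$ and is $(0,0)$ otherwise. The Körner–Marton outer bound [22] states that
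$$R_V\le I(U;V),\qquad R_V+R_Z\le I(U;V)+I(\boldsymbol X;Z|U)$$
for some Markov chain $U$–$\boldsymbol X$–$(V,Z)$ meeting the input constraints. Hence, with $\bar N=\mathbb E_{\mu_0}\max(N_0,\tilde N_0)$,
$$
\begin{aligned}
R_Z+\theta R_V&\le\theta I(\boldsymbol X;V)+I(\boldsymbol X;Z|U)-\theta I(\boldsymbol X;V|U)\\
&\le(\bar N+\Phi(G))\log Q+O(1).
\end{aligned}
$$
If $w=1$, the weighted sum gDoF is therefore strictly below $\bar N+c_0/\omega$.

If $w\ne1$, let $U$ be uniform on $G^D\times G^D$. Transmit the digitwise sum of $U$ and the input of Lemma 2. The transmitted digits are uniform, and given $U$ they have the profile $f$ of that lemma. The entry $f(D,M)$ enters $\Psi'$ only through $s(D,M)$, so $\mu_2(D,M)\ge1/\omega$. Also $D-f(D,M)=2M-2h(M)\ge2$. Thus
$$I(U;Z)\ge\Big(\frac2\omega-o(1)\Big)\log Q,\qquad I(U;V)\le\frac1\omega\log Q+O(1).$$
For large $Q$, both receivers can decode $U$ at any rate below $I(U;V)$. Superposition coding then achieves $R_V=I(U;V)$ and $R_Z=I(\boldsymbol X;Z|U)$. The weighted sum gDoF is at least $\bar N+(c_0-\Psi'(f))/\omega$, and $\Psi'(f)$ can be made arbitrarily small. So the threshold $\bar N+c_0/\omega$ is reached if and only if $w\ne1$. ∎

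### D. Examples

*1) The Case of a Single Antenna:* Suppose that $\tilde N_0=\tilde N_2=0$. Only the increments of $f(a,0)$ matter, and they can be chosen freely in $\{0,1\}$. Hence
$$d(\mu)=D+\sum_{l=1}^D\big(\mathsf P(N_2\ge l)-\mathsf P(N_0\ge l)\big)^+$$
in both models. This is the sum capacity per digit given by Theorem 1 of [2] for an unfaded direct link.

*2) A Case Where the Two Models Disagree:* Take the presentation $g_1g_1=g_0$, and form $\Psi'$ and $\mu$ as in Section III-E. In the Gaussian model, the scalar $\sigma_1=-1$ gives $\min\Psi'=0$.

In the layered erasure model, $\Psi'=0$ would give a quasi-map $\gamma$ with $\gamma\gamma\approx\mathrm{id}$ and null $\operatorname{Fix}\gamma$. Then $\gamma\cap\gamma^{-1}$ has dimension 1. The map $(v,v')\mapsto v+v'$ sends this group into $\operatorname{Fix}\gamma$. In characteristic two, its kernel lies in the diagonal of $\operatorname{Fix}\gamma$. Both are null, contradicting (8).

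For this fading law, the Gaussian sum capacity thus exceeds that of the layered erasure model by a positive multiple of $\log Q$. With a second antenna, the layered erasure model no longer predicts even the gDoF of the Gaussian channel.

## V. Conclusion

We have shown that one additional transmit antenna turns the one-sided fading interference channel from an explicitly solved problem into one whose gDoF is undecidable and has no semialgebraic formula. This happens even though the sum capacity has a single-letter expression, exact in the layered erasure model and within a constant in the Gaussian model. Explicit results for multiple antennas must therefore restrict the fading law, as those in [9], [10] do. Whether $d(\mu)$ can be approximated to any given accuracy, and whether undecidability persists for a fixed number of levels, are left open.
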